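\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The largest electrically controlled interaction of flying waveguide dipolaritons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly two polaritons can interact while flying together in a slab waveguide. Any interaction also makes the pair emit a guided photon and leave an exciton behind, and this confines the complex interaction constant $g$ to a disc. For point-like pairs the blueshift coefficient cannot exceed $4X^2(1-X^2)\hbar v/\beta$, where $X^2$ is the exciton fraction and $v$ and $\beta$ are the group velocity and propagation constant of the guided light. This limit, about $2$ meV\,$\mu$m$^2$ in GaAs, does not depend on the dipole, the number of wells or the microscopic mechanism. It is sharp: without exciton damping, a gate voltage can sweep $g$ around the whole boundary of the disc using dipolar forces alone. A second bound, set by the exciton linewidth, allows arbitrary forces of finite range together with a dipolar tail. For representative parameters it lies an order of magnitude below the largest reported interaction constants.
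\end{abstract}
\maketitle

\section{Introduction}

Exciton polaritons in a gated waveguide combine fast propagation with an electric dipole that is set by a voltage. Rosenberg \emph{et al.}\ showed that these dipolaritons repel each other, and used a mean-field capacitor formula to infer an interaction constant tunable from $1.4$ to $5.7$ $\mu$eV\,$\mu$m$^2$ \cite{R16}. Later experiments found a fivefold dipolar enhancement under resonant driving \cite{SF}, and constants as large as $2.4$ meV\,$\mu$m$^2$ from blueshifts \cite{R18} and $4.0\pm1.4$ meV\,$\mu$m$^2$ from photon correlations \cite{Ordan}. The last two values exceed the capacitor formula by about three orders of magnitude.

Theories that go beyond mean field have been developed for dipolaritons at rest in a microcavity \cite{Chr,Nak}. There the Born value is an upper bound as long as no bound state lies below the pair \cite{Li}. A biexciton resonance removes this bound \cite{Wou,Car,Tak}, and the height of the resonance then depends on the width of the molecule. One contribution to that width is dissociation into polaritons, including guided ones \cite{Iva,Bas}. How far dipolariton interactions can be raised by electric-field engineering was left as an open question in Ref.~\cite{Nak}.

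In this work we answer that question for flying polaritons. We derive a closed-form limit on $g$ in which the strength and nature of the forces cancel, and we show that electrical tuning attains it with either sign. We then bound $g$ at finite linewidth and compare with the measured values. The method is the optical theorem, used as in the limits on linear scattering of Refs.~\cite{Mil,Dias}, and applied here to the relative motion of two polaritons. All numbers below are evaluations of the formulas for stated parameters.

The structure is a slab with one TE mode of frequency $\omega(p)$ and polarization $\mathbf e(\mathbf p)\perp\mathbf p$. The excitons are bosons of mass $M$ and amplitude damping $\Gamma$, with two in-plane polarizations. A Hermitian matrix $h(F)$ describes their levels in the field $F$. It may include several wells, heavy and light holes, and direct and indirect states. The one-particle Hamiltonian is
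\begin{equation}
H(\mathbf p)=\begin{pmatrix}\hbar\omega(p)&(\boldsymbol\Omega\,\mathbf e)^\dagger\\ \boldsymbol\Omega\,\mathbf e&h+\dfrac{\hbar^2(p^2-\beta^2)}{2M}\end{pmatrix},
\end{equation}
where the vector $\boldsymbol\Omega(F)$, of length $\Omega$, lists the coupling energies of the levels.

Two lower polaritons share the energy $E$ and the wave vector $\mathbf k$, with $|\mathbf k|=\beta$. Each has photon amplitude $C>0$ and exciton part
\begin{equation}\label{xi}
\xi=C(E-h)^{-1}\boldsymbol\Omega\,\mathbf e_\perp,\qquad \|\xi\|^2=X^2=1-C^2 ,
\end{equation}
where $\mathbf e_\perp=\mathbf e(\mathbf k)$. The excitons interact through a pair operator $V$. It may be nonlocal, depend on polarization and energy, or absorb, but it has no gain. The interaction constant $g$ is the forward $T$ matrix (Appendix~\ref{A}). At low density $n$ the blueshift is $n\,\mathrm{Re}\,g$, and the two-body loss rate is $2n|\mathrm{Im}\,g|/\hbar$.

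\section{Radiative limit on the mutual interactions}

A pair at the bottom of a microcavity band has nowhere to decay. A flying pair does, because its branch continues to lower energy. One partner can drop to a lower polariton travelling in any direction $\theta$, while the other remains as a bare exciton and takes up the recoil.

Let $\mu(\theta)$ be the amplitude for this process when the remaining exciton is in the state $\xi/X$. Appendix~\ref{B} shows that the same amplitude fixes both the interaction and a minimum loss:
\begin{equation}\label{two}
g=2CX\,\mu(0),\qquad -\mathrm{Im}\,g\ \ge\ \frac{\beta}{\hbar v}\,\big\langle|\mu(\theta)|^2\big\rangle .
\end{equation}
Here $v=\omega'(\beta)$ and the brackets average over $\theta$. The first relation is exact. The second holds at $\Gamma=0$ to leading order in $\Omega/\hbar v\beta$, which is about $5\times10^{-3}$ in the sample of Ref.~\cite{R16}. Eliminating $\mu$ gives our main result,
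\begin{equation}\label{main}
|g|^2\le g_U\,(-\mathrm{Im}\,g),\qquad g_U=\frac{8X^2C^2}{\Phi}\,\frac{\hbar v}{\beta},
\end{equation}
where $\Phi=2\langle|\mu(\theta)|^2\rangle/|\mu(0)|^2$ describes the shape of the emission pattern. Thus $g$ lies in the disc of diameter $g_U$ centered at $-ig_U/2$, and
\begin{equation}\label{re}
|\mathrm{Re}\,g|\le\frac{4X^2C^2}{\Phi}\,\frac{\hbar v}{\beta}.
\end{equation}

The factor $\Phi$ is bounded in three cases (Appendix~\ref{C}).

(i) For point-like pairs, meaning contact forces and heavy excitons, $\Phi\ge1$ for every level structure and every $V$.

(ii) For contact forces, any mass and any number of identical wells with one level at $E+\delta$,
\begin{equation}\label{phi0}
\Phi\ge\Phi_0=\frac{(\sigma^2-1)^2+2\sigma(\sigma^2+1)}{\sigma^3(\sigma+1)^2},
\end{equation}
where $\sigma=\sqrt{1+2\eta}$ and $\eta=\hbar^2\beta^2/M\delta$. For small $\eta$, $\Phi_0\simeq1-2\eta$.

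(iii) For an extended pair whose correlation amplitude $c(r)$, defined in Appendix~\ref{C}, is radial and co-polarized,
\begin{equation}\label{phiJ}
\sqrt\Phi\ \ge\ \left|\frac{\int c(r)\,[J_0^2(\beta r)+J_2^2(\beta r)]\,d^2r}{\int c(r)\,d^2r}\right| .
\end{equation}
If $c$ has one sign, the right side is an average of a positive function that equals $1$ at the origin. This case allows a dipolar tail.

A pair that is large, or whose emission cancels by interference, can have a small $\Phi$. Section~\ref{S4} gives a bound that needs no information about $\Phi$.

For point-like pairs, Eq.~(\ref{re}) is largest at $X^2=1/2$, where it equals $\hbar v/\beta$. We take $\beta=26.2$ $\mu$m$^{-1}$ \cite{R16} and $v=80$ $\mu$m/ps, which follows from the polariton velocity $C^2v=25.6$ $\mu$m/ps at $X^2=0.68$ \cite{Ordan}. Then
\begin{equation}
\hbar v/\beta\simeq2.0\ \mathrm{meV}\,\mu\mathrm m^2 ,
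\end{equation}
several hundred times the largest value in Ref.~\cite{R16}. Equation~(\ref{main}) also shows what a large interaction costs. The ratio of loss to shift obeys $|\mathrm{Im}\,g/\mathrm{Re}\,g|\ge|\mathrm{Re}\,g|/g_U$, and the two are equal at the largest shift.

\section{Electric field control of the interaction up to the limit}

We first show that the disc cannot be made smaller. Take $N$ identical, equally coupled wells with a polarization-independent contact force inside each well. Let the force support a pair level of binding energy $E_b$. For $\Gamma\ll\delta$ the two-body problem is solved by (Appendix~\ref{D})
\begin{equation}\label{contact}
\frac1g=\frac{M}{4\pi\hbar^2fX^4}\left[\ln\frac{E_b}{2\delta}+i\frac{\Gamma}{\delta}\right]+\Delta+\frac{i}{g_U},
\end{equation}
with $f=1/N$, $\Phi=\Phi_0$, and a real radiative shift $\Delta$ that does not depend on $E_b$. At $\Gamma=0$ the imaginary part of $1/g$ is exactly $1/g_U$, while its real part takes every value as $E_b$ varies. Hence $g$ traces the boundary circle of Eq.~(\ref{main}). Adding absorption to $V$ fills the interior. In case (ii), the disc with $\Phi=\Phi_0$ is therefore exactly the set of attainable interaction constants.

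The induced dipoles can supply such a level themselves. Two aligned dipoles of length $d(F)$, in wells a distance $L$ apart, interact through
\begin{equation}\label{U}
U(r)=\frac{e^2d^2}{\epsilon}\,\frac{r^2-2L^2}{(r^2+L^2)^{5/2}} .
\end{equation}
This potential integrates to zero, so it drops out of the capacitor formula. It nevertheless binds the vertically coupled molecule studied in Ref.~\cite{Coh}. The binding energy $E_b$ is positive for every $d\neq0$ and increases continuously from zero with $d^2$ (Appendix~\ref{D}). For any $2\delta$ below the largest available $E_b$, there is thus a field at which $E_b(F)=2\delta$.

For two equally coupled wells, the resonant part of $g$ near that field is
\begin{align}
g&=\frac{X^4E_b^2\,\tilde\varphi(0)^2/2}{E_b(F)-2\delta+\Delta'+i(\gamma+2\Gamma)},\label{mol}\\
\gamma&=\frac{\beta\Omega^2}{2\hbar v}\,\big\langle\cos^2\!\theta\ \tilde\varphi(q_\theta)^2\big\rangle .\nonumber
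\end{align}
Here $\tilde\varphi$ is the Fourier transform of the normalized molecular wave function, $q_\theta=2\beta|\sin(\theta/2)|$, and $\Delta'$ is real. At $\Gamma=0$ this is again the boundary circle of Eq.~(\ref{main}), now with $\Phi=2\langle\cos^2\theta\,\tilde\varphi(q_\theta)^2\rangle/\tilde\varphi(0)^2$. Since the wave function is positive, $\Phi\le1$. As the voltage crosses the resonance, $\mathrm{Re}\,g$ goes from $-g_U/2$ to $+g_U/2$. \emph{Dipolar forces alone therefore saturate the limit, with a sign chosen by the gate.}

Saturation requires very narrow lines. In Eq.~(\ref{contact}) it needs $\Gamma\ll4\pi\hbar^2fX^4\delta/Mg_U$. This is about $0.5$ $\mu$eV for one well with $\delta=\Omega=2$ meV and $M=0.2m_0$. The weakly bound dipolar molecule similarly needs $2\Gamma\ll\gamma$. We do not claim that present samples meet these conditions.

For comparison, a point-like biexciton reaches at most half of the limit, because it can also leave behind an exciton of the other polarization. With the illustrative single-well values $\Omega=1.85$ meV, $E_b=1.5$ meV and $\Gamma=20$ $\mu$eV, damping dominates and its range is about $\pm30$ $\mu$eV\,$\mu$m$^2$.

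\section{Linewidth limit and the measured interactions}\label{S4}

Next we allow forces of finite range and arbitrary form, at $\Gamma>0$. Consider identical wells with any level structure. Their couplings are proportional to $u_j$, with $\sum_ju_j^2=1$ and $\rho=\max_ju_j^2$. For two excitons in the same well within a distance $R$, the interaction is unrestricted apart from the absence of gain. In all other configurations it is a real potential $V_t$, such as the dipolar one. Appendix~\ref{E} proves that
\begin{equation}\label{abs}
|g-g_t|^2\le K\,(-\mathrm{Im}\,g),\qquad |\mathrm{Re}\,g-g_t|\le K/2 ,
\end{equation}
where, with $S=2\pi R^2$,
\begin{align}
K&=\frac{\big(\sqrt{\rho S}\,W+\tau\big)^2}{2\Gamma}+\frac{2\rho^2S\,\Omega^2X^4}{\Gamma},\label{K}\\
W&=2CX\Omega+X^2\Big(2\Gamma+\frac{4.5\,\hbar^2}{MR^2}\Big).\nonumber
\end{align}
The real number $g_t$ is the Born term of $V_t$, and $\tau$ is its norm; both are defined in Eq.~(\ref{tail}). This bound holds for any photon dispersion and involves no expansion.

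We now compare with experiment, treating the strips, which are many wavelengths wide, as slabs. With the heavy hole alone, Eqs.~(\ref{re}) and (\ref{phi0}) give $2.2$ meV\,$\mu$m$^2$ at $X^2=1/2$ and $2.0$ meV\,$\mu$m$^2$ at $X^2=0.68$. The values $2.4$ and $4.0\pm1.4$ meV\,$\mu$m$^2$ reported at these fractions \cite{R18,Ordan} are at or above the most that a contact force could give with undamped excitons.

Equation~(\ref{abs}) is more restrictive. From Ref.~\cite{Ordan} we take $X^2=0.68$, $\Omega^2=(5.4^2+3.7^2)$ meV$^2$ and $d=8$ nm. We assume $\rho=1/6$, which is twice the uniform value for twelve wells, together with $R=L=40$ nm, $M=0.2m_0$ and $\epsilon=12.9$. We also assume a homogeneous $\Gamma=0.1$ meV; the measured polariton linewidth is $0.215$ meV. Then $g_t<0.1$ $\mu$eV\,$\mu$m$^2$, $K\simeq0.53$ meV\,$\mu$m$^2$, and
\begin{equation}
|\mathrm{Re}\,g|\lesssim0.27\ \mathrm{meV}\,\mu\mathrm m^2 .
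\end{equation}
Under these assumptions, no exchange force, bound state or resonance acting within $40$ nm can make the reported value a two-body coupling constant. The bound does not address effects outside the model, such as long-lived populations or static disorder.

\section{Conclusions}

We found the full range of the interaction between two flying polaritons with contact forces. It is a disc whose size is set by the guided light and the exciton fraction, up to an explicit recoil factor. Extended pairs obey the same inequality with a form factor, and a voltage-tuned dipolar molecule saturates it. The capacitor formula thus describes only a small repulsive part of what electrical control allows, while finite linewidths keep the two-body interaction well below the largest reported values. The result can be tested without knowing the mechanism: a two-body blueshift must be accompanied by a loss of at least $|g|^2/g_U$, which for narrow lines appears as red-shifted guided light emitted away from the beam.

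\appendix

\section{The pair equation}\label{A}

The two particles have momenta $\mathbf k\pm\mathbf q$ and free Hamiltonian $H_0=H(\mathbf k+\mathbf q)\otimes1+1\otimes H(\mathbf k-\mathbf q)$. Let $N_x$ count the excitons, and let $G$ be the two-exciton block of $(2E-H_0+i\Gamma N_x+i0)^{-1}$. The incoming two-exciton amplitude $\phi=\xi\otimes\xi$ is constant in the relative coordinate $\mathbf r$. As in Refs.~\cite{Ble,Nak},
\begin{equation}
\Psi=\phi+Gs,\qquad s=V\Psi,\qquad g=\langle\phi|s\rangle=\phi^\dagger\tilde s(0),
\end{equation}
where $\tilde s(\mathbf q)=\int e^{-i\mathbf q\cdot\mathbf r}s\,d^2r$. The source $s$ is symmetric under exchange.

Substituting $\phi=\Psi-Gs$ gives $g=\langle\Psi|V|\Psi\rangle-\langle Gs|s\rangle$. Absence of gain means $\mathrm{Im}\langle\Psi|V|\Psi\rangle\le0$, so
\begin{equation}\label{opt}
-\mathrm{Im}\,g\ \ge\ -\mathrm{Im}\langle s|G|s\rangle ,
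\end{equation}
with equality for Hermitian $V$. The right side is an integral over $\mathbf q$ of nonnegative terms.

Intermediate states with very small $q$ describe near-forward scattering within the beam, which a wave equation for the beam already contains. The coupling constant of such an equation is obtained by setting $\boldsymbol\Omega=0$ in $G$ for $q<q_c\ll\beta$. Both upper bounds hold with or without this step. The saturating solutions of Appendix~\ref{D} refer to the coupling constant defined with it.

\section{Emission into the waveguide}\label{B}

Without light and damping, $G=-D^{-1}$, where
\begin{equation}
D(q)=h\otimes1+1\otimes h-2E+\hbar^2q^2/M .
\end{equation}
This is positive, because the lower polariton lies below all exciton levels. Define $\tilde\psi_0=-D^{-1}\tilde s$. Let $\mathbf p_\theta$ have length $\beta$ and make an angle $\theta$ with $\mathbf k$. Set $\mathbf q_\theta=\mathbf p_\theta-\mathbf k$ and $\mathbf e_\theta=\mathbf e_\perp\cos\theta-\mathbf e_\parallel\sin\theta$, and define
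\begin{equation}
m(\theta)=\big[(\boldsymbol\Omega\,\mathbf e_\theta)^\dagger\otimes1\big]\tilde\psi_0(\mathbf q_\theta),\qquad \mu=\frac{\xi^\dagger m}{X}.
\end{equation}

Equation~(\ref{xi}) gives $-D(0)\phi=C(\boldsymbol\Omega\mathbf e_\perp\otimes\xi+\xi\otimes\boldsymbol\Omega\mathbf e_\perp)$. By exchange symmetry the two terms have the same overlap with $\tilde\psi_0(0)$. Hence
\begin{equation}
g=-\phi^\dagger D(0)\tilde\psi_0(0)=2C\,\xi^\dagger m(0),
\end{equation}
which is the first relation in Eq.~(\ref{two}).

For the second, we keep the photon modes in the annulus $|p-\beta|<\Lambda$, with $\Omega/\hbar v\ll\Lambda\ll\beta$. The other modes are detuned by much more than $\Omega$. Leading order means the limit $\Lambda/\beta\to0$, $\hbar v\Lambda/\Omega\to\infty$. Since $|\mathbf k+\mathbf q|^2+|\mathbf k-\mathbf q|^2=2\beta^2+2q^2$, at most one particle is in the annulus when $q>q_c=2\sqrt{\beta\Lambda}$. The other is then a bare exciton. The region $q<q_c$ contributes a nonnegative amount to Eq.~(\ref{opt}), and we drop it.

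Let particle 2 be in an eigenstate $b$ of $h$, with either polarization. Energy conservation gives particle 1 an energy $E'$ below all exciton levels. For each direction there is exactly one polariton at this energy. Its exciton part is $C'(E'-h)^{-1}\boldsymbol\Omega\,\mathbf e_\theta$, and its group velocity is $C'^2v$. On the state $b$, $E'-h$ equals $-D(q_\theta)$. The overlap of this final state with $\tilde s$ is therefore $C'm_b(\theta)$.

The radial integral over the energy delta function gives $1/\hbar vC'^2$, so $C'$ cancels. Either particle can be the emitted one, which gives a factor of two. As the excluded angle $q_c/\beta$ tends to zero, the contribution of these states to $-\mathrm{Im}\langle s|G|s\rangle$ becomes
\begin{equation}\label{ring}
2\pi\oint\frac{\beta\,d\theta}{(2\pi)^2}\,\frac{\|m(\theta)\|^2}{\hbar v}=\frac{\beta}{\hbar v}\big\langle\|m\|^2\big\rangle .
\end{equation}
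No other channel is open for $q>q_c$. Equations~(\ref{opt}) and (\ref{ring}), with $\|m\|\ge|\mu|$, complete Eq.~(\ref{two}).

For contact forces $\tilde s$ is a constant vector in a finite-dimensional space, so the limit is uniform over all such forces. For extended pairs it is taken at a fixed shape of $s$.

\section{The form factor}\label{C}

Define $c_\alpha(\mathbf r)=(\boldsymbol\Omega\,\mathbf e_\alpha\otimes\xi)^\dagger\psi_0(\mathbf r)/X$ for $\alpha=\perp,\parallel$. Then
\begin{equation}
\mu(\theta)=\tilde c_\perp(\mathbf q_\theta)\cos\theta-\tilde c_\parallel(\mathbf q_\theta)\sin\theta .
\end{equation}

In case (i) both $\tilde c_\alpha$ are constant for $q\le2\beta$, and $\Phi=1+|\tilde c_\parallel/\tilde c_\perp|^2\ge1$.

In case (ii) both are proportional to $1/D(q_\theta)$, with $D(q_\theta)=2\delta\,w$ and $w=1+\eta-\eta\cos\theta$. The cross term is odd in $\theta$, so $\Phi\ge2\langle\cos^2\theta/w^2\rangle$. Write $\cos\theta=(1+\eta-w)/\eta$ and use $\langle w^{-1}\rangle=1/\sigma$ and $\langle w^{-2}\rangle=(1+\eta)/\sigma^3$. This gives
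\begin{equation}
\Phi\ge\frac{2}{\eta^2}\left[1-\frac{2(1+\eta)}{\sigma}+\frac{(1+\eta)^3}{\sigma^3}\right]=\Phi_0 .
\end{equation}

In case (iii), $c_\parallel=0$ and $c_\perp=c(r)$. The weight $2\cos^2\theta$ has unit mean, so the Cauchy--Schwarz inequality gives $\sqrt\Phi\ge|\langle2\cos^2\theta\,\tilde c(q_\theta)\rangle/\tilde c(0)|$. The addition theorem $J_0(q_\theta r)=\sum_nJ_n^2(\beta r)e^{in\theta}$ gives $\langle2\cos^2\theta\,J_0(q_\theta r)\rangle=J_0^2(\beta r)+J_2^2(\beta r)$, and Eq.~(\ref{phiJ}) follows.

\section{Solutions that reach the limit}\label{D}

Write $G=G_0+\Sigma$, where $G_0$ is the propagator without light. For $q>q_c$, $\Sigma$ acts on one exciton at a time. Its matrix elements between localized sources are of order $1/v$, and its dissipative part is Eq.~(\ref{ring}), up to relative corrections $O(\Gamma^2/\delta^2)$. For a single level, $X/C=\Omega/\delta$.

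\emph{Contact force.} The source lies along $a=N^{-1/2}\sum_j|jj\rangle\,\mathbf e_\perp\mathbf e_\perp$. Permutation symmetry prevents mixing with the other combinations of wells. A change of one polarization is odd in $\theta$ and averages to zero. The problem is therefore scalar:
\begin{equation}
g=fX^4t,\qquad t^{-1}=t_0^{-1}-a^\dagger\Sigma(\mathbf r=0)\,a ,
\end{equation}
where $f=|\phi^\dagger a|^2/X^4=1/N$. The $T$ matrix without light has the standard two-dimensional form
\begin{equation}
t_0^{-1}=\frac{M}{4\pi\hbar^2}\ln\frac{E_b}{2\delta-2i\Gamma}.
\end{equation}
For a unit source, $\|m\|^2=f\Omega^2\cos^2\theta/(2\delta w)^2$. Equation~(\ref{ring}) then gives
\begin{equation}
-\mathrm{Im}\,a^\dagger\Sigma a=\frac{f\beta\Omega^2\Phi_0}{8\hbar v\delta^2}=\frac{fX^4}{g_U},
\end{equation}
and Eq.~(\ref{contact}) follows.

For a biexciton the polarization state is $(\mathbf e_\perp\mathbf e_\perp+\mathbf e_\parallel\mathbf e_\parallel)/\sqrt2$. This halves $f$. At $\eta=0$ it also gives $\langle\|m\|^2\rangle=2\langle|\mu|^2\rangle$, which halves the radiative diameter.

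\emph{Dipolar molecule.} We use Simon's theorem \cite{Sim}. Let $U\not\equiv0$ be a real potential in two dimensions, with $|U|^{1+\alpha}$ and $(1+r^\alpha)U$ integrable for some $\alpha>0$. If $\int U\,d^2r\le0$, then $-\nabla^2+\lambda U$ has a negative eigenvalue for all small $\lambda>0$.

Equation~(\ref{U}) meets these conditions with $\alpha=1/2$. The lowest energy is an infimum of linear functions of $d^2$, so it is concave in $d^2$. It vanishes at $d=0$ and is negative for small $d$. It therefore decreases strictly and continuously. Its eigenfunction $\varphi$ is radial and positive.

Let $B=\varphi(r)(|12\rangle+|21\rangle)\,\mathbf e_\perp\mathbf e_\perp/\sqrt2$. Near resonance, the $T$ matrix without light is
\begin{equation}
T_0=\frac{V|B\rangle\langle B|V}{E_b-2\delta+2i\Gamma}+\text{regular terms}.
\end{equation}
The repulsion within each well contributes only regular terms. Well-exchange symmetry and the parity in $\theta$ used above prevent $\Sigma$ from mixing $B$ with the other internal states of the molecule.

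To leading order in $1/v$, solving $T=T_0+T_0\Sigma T$ adds $-\langle VB|\Sigma|VB\rangle$ to the denominator. The bound-state equation gives $VB=-DB$ at resonance. Hence $|\langle\phi|VB\rangle|^2=X^4E_b^2\tilde\varphi(0)^2/2$, and the source $VB$ has $\psi_0=B$. Then $\|m\|^2=\Omega^2\cos^2\theta\,\tilde\varphi(q_\theta)^2/2$, and Eq.~(\ref{ring}) gives the width $\gamma$ in Eq.~(\ref{mol}).

At $\Gamma=0$ the peak of $|g|$ is $X^4(2\delta)^2\tilde\varphi(0)^2/2\gamma=g_U$. This is of order $v$, while the regular terms stay of order one.

\section{Derivation of the linewidth limit}\label{E}

Let $\chi$ be the full scattered wave, which solves $(2E-H_0+i\Gamma N_x)\chi=s$. Its two-exciton part is $\chi_{xx}=Gs$, and $\chi_{cx}$ and $\chi_{xc}$ are its parts with one photon. Equation~(\ref{opt}) gives
\begin{equation}\label{damp}
-\mathrm{Im}\,g\ge2\Gamma\|\chi_{xx}\|^2+\Gamma\|\chi_{cx}\|^2+\Gamma\|\chi_{xc}\|^2 .
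\end{equation}

Let $P$ project on pairs in the same well. Let $\zeta(r)$ equal $1$ for $r\le R$, $\cos^2[\pi(r-R)/2R]$ for $R<r<2R$, and $0$ beyond. Direct integration gives
\begin{align}
\|\zeta\|^2&=\pi R^2\Big(\frac{17}{8}-\frac{2}{\pi^2}\Big)<S,\nonumber\\
\|\nabla^2\zeta\|^2&\le\frac{2\pi}{R^2}\Big(\frac{3\pi^4}{16}+\frac{\pi^2}{8}\Big)<S\Big(\frac{4.5}{R^2}\Big)^2 .
\end{align}
Take the two-exciton test function $y=\zeta P\phi$, and define
\begin{equation}\label{tail}
g_t=\langle\phi-y|V_t|\phi\rangle,\qquad \tau=\|V_t(\phi-y)\| .
\end{equation}

The function $\phi-y$ vanishes wherever the unrestricted interaction acts. Everywhere else, $s=V_t(\phi+\chi_{xx})$. Splitting $g=\langle y|s\rangle+\langle\phi-y|s\rangle$ and using the equation for $\chi$ therefore gives the identity
\begin{align}
g-g_t&=\langle Y|\chi\rangle,\nonumber\\
Y&=(2E-H_0-i\Gamma N_x)\,y+V_t(\phi-y).
\end{align}
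The vector $Y$ has no two-photon part. The Cauchy--Schwarz inequality and Eq.~(\ref{damp}) give
\begin{equation}
|g-g_t|^2\le\left[\frac{\|Y_{xx}\|^2}{2\Gamma}+\frac{2\|Y_{cx}\|^2}{\Gamma}\right](-\mathrm{Im}\,g).
\end{equation}

It remains to bound the two norms. The projector $P$ commutes with $D$, and $\sum_ju_j^4\le\rho$. The expression for $D(0)\phi$ in Appendix~\ref{B} then gives $\|PD(0)\phi\|\le2CX\Omega\sqrt\rho$, and also $\|P\phi\|\le X^2\sqrt\rho$. Adding the damping and kinetic terms,
\begin{equation}
\|Y_{xx}\|\le\sqrt{\rho S}\,W+\tau .
\end{equation}
Converting one exciton to a photon brings in a further factor $u_j$. Since $\sum_ju_j^6\le\rho^2$,
\begin{equation}
\|Y_{cx}\|\le\rho\,\Omega X^2\sqrt S .
\end{equation}
These give Eq.~(\ref{K}). Because $g_t$ is real, the first inequality in Eq.~(\ref{abs}) implies the second.

For point dipoles, put $C_3=e^2d^2/\epsilon$. The interwell potentials integrate to zero, so $0\le g_t\le2\pi\rho X^4C_3/R$. Using $\int U^2d^2r=3\pi C_3^2/4L^4$ and summing over wells,
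\begin{equation}
\tau^2\le\rho X^4C_3^2\left(\frac{\pi}{2R^4}+\frac{\pi^5}{60L^4}\right).
\end{equation}
For the parameters of Sec.~\ref{S4}, $\tau\le3.3\times10^{-3}$ meV\,$\mu$m and $\sqrt{\rho S}\,W\simeq0.285$ meV\,$\mu$m. The two terms of $K$ are then $0.42$ and $0.11$ meV\,$\mu$m$^2$.

\end{document}
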